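# Buffering Split Jobs – Faster EPTAS Results for Scheduling with Setup Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study makespan minimization on identical machines when work can only begin after a setup. Suppose that jobs have individual setup times and may be split, with or without parallel processing of the pieces. For both variants we give an efficient polynomial time approximation scheme (EPTAS) whose dependence on the accuracy is $2^{O(1/\varepsilon\log 1/\varepsilon)}$. The previous bounds, due to Jansen, Klein, Maack and Rau, were $2^{O(1/\varepsilon^2\log^3 1/\varepsilon)}$ with parallel processing and doubly exponential without it. The new bound equals the best one known for scheduling without setups, and its power of $1/\varepsilon$ is optimal under the Satisfiability Hypothesis.

The main tool is a structural lemma: all pieces of split jobs can be given a buffer of length $\beta$ while the makespan grows by only $2\beta$. The lemma also yields an EPTAS for preemptive scheduling with class setups, where the best known guarantee was $3/2$. Finally, under the same hypothesis, we show that the new running time is impossible for non-preemptive scheduling with class setups.

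## 1 Introduction

This paper is about the price, in running time, of adding setup times to makespan minimization on identical machines ($P\|C_{\max}$). An EPTAS computes a $(1+\varepsilon)$-approximate schedule in time $f(1/\varepsilon)\operatorname{poly}(|I|)$, and the quantity of interest is $f$. For $P\|C_{\max}$, a long line of work has recently reached $f=2^{O(1/\varepsilon\log1/\varepsilon)}$ [12]. With setup times the known bounds are much larger.

**Scheduling with Setup Times.** There are four standard models.

- In the *splittable* model, a job may be cut into pieces, and each piece needs the setup of the job.
- The *preemptive* model adds the requirement that pieces of one job never run in parallel.
- In the *setup class* model, jobs are not cut, and jobs of one class can share a setup.
- The *preemptive class* model of Monma and Potts [18] has shared setups and allows preemption.

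Jansen, Klein, Maack and Rau [13] gave an EPTAS for each of the first three models, with $f$ equal to
$$2^{O(1/\varepsilon^2\log^3 1/\varepsilon)},\qquad 2^{2^{O(1/\varepsilon\log1/\varepsilon)}},\qquad 2^{O(1/\varepsilon^3\log^4 1/\varepsilon)},$$
respectively. They asked for faster schemes, especially in the preemptive model. For the fourth model, Deppert and Jansen [6] gave a $3/2$-approximation and left the existence of a PTAS open. We are not aware of later improvements to these dependencies on $\varepsilon$ or to this ratio.

**Layers and Buffers.** To prevent parallel processing, an algorithm has to know when the pieces run. The approach of [13] aligns them with a grid of time layers. Aligning a piece wastes up to a layer, and a machine may hold many pieces. Their layers are therefore exponentially thin, which causes the double exponential.

We show that layers of length $\varepsilon T$ suffice, where $T$ is the target makespan. Only split jobs have to be aligned. In a suitable schedule they connect the machines in a forest, so the waste can be passed down the forest until every machine bears only a constant number of layers. Passing it down all at once could create overlaps. We let it grow continuously instead, and simplify the schedule whenever an obstruction appears.

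**Results and Methodology.** Running times count arithmetic operations, including rounding. The bit complexity is larger by a polynomial factor.

**Theorem 1.** *There is an EPTAS with running time $2^{O(1/\varepsilon\log1/\varepsilon)}\,n$ for the preemptive model, and one with running time $2^{O(1/\varepsilon\log1/\varepsilon)}(n+\min\{m,n^2\})$ for the splittable model.*

**Theorem 2.** *There is an EPTAS with running time $2^{O(1/\varepsilon^3\log^4 1/\varepsilon)}\operatorname{poly}(|I|)$ for the preemptive class model.*

Both models in Theorem 1 contain $P\|C_{\max}$ up to a factor $1+\varepsilon$: give a job of size $t$ the setup time $t$ and the processing time $\varepsilon t$. Any improvement of the exponent would therefore improve on [12].

The *Satisfiability Hypothesis* (SH) says that for no $\gamma>0$ can 3-SAT with $S$ variables plus clauses be solved in time $2^{O(S^{1-\gamma})}$. It is not affected by the recently announced refutations of the Exponential Time Hypothesis [17]. Under SH, the reduction of Chen, Jansen and Zhang [4] excludes $f=2^{O((1/\varepsilon)^{1-\gamma})}$ for $P\|C_{\max}$; see [12]. So the power of $1/\varepsilon$ in Theorem 1 is optimal.

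One would like the bound of Theorem 1 for all three models of [13]. Under SH this is impossible.

**Theorem 3.** *Unless SH fails, the setup class model has no EPTAS with running time $2^{O((1/\varepsilon)^{2-\gamma})}\operatorname{poly}(|I|)$ for any $\gamma>0$.*

We do not improve the upper bound for the setup class model, so its optimal power of $1/\varepsilon$ remains between $2$ and $3$.

Section 3 proves the buffer lemma, Section 4 derives Theorems 1 and 2, and Section 5 proves Theorem 3.

**Related work.** The preemptive model was studied by Schuurman and Woeginger [20], who obtained the ratio $4/3+\varepsilon$ and used machine swaps to simplify schedules. Cancelling cycles in a job–machine graph is a classical device, see e.g. [15]. Our description of feasible preemptive schedules comes from Horn's flow formulation [10]. Layers, placeholders for small jobs, and the use of $n$-fold integer programs follow [13].

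For the unsplit jobs we use the rounding and the exact merges of Berndt, Deppert, Jansen and Rohwedder [3]. The idea of encoding a packing by binary merges of constant norm is due to Jansen [12], and Lemma 10 is a variant of his construction. Dynamic programming by discrepancy-based halving is due to Jansen and Rohwedder [14]. We adapt it so that job types need no constraints of their own.

Theorem 3 uses the idea, found in lower bounds for $n$-fold programs [11, 19], that a small block can simulate exponentially large coefficients. It also uses a convexity argument in the style of Behrend [2].

## 2 Preliminaries

We fix the models and collect the tools that are taken from elsewhere. Logarithms have base $2$.

**Problems.** There are $m$ machines and $n$ jobs with processing times $p_j>0$. We write $p(A)=\sum_{j\in A}p_j$. The jobs are partitioned into classes, job $j$ lies in class $k_j$, and class $k$ has setup time $s_k\ge0$.

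A schedule places finitely many non-overlapping *blocks* on each machine. A block of class $k$ is a setup of length $s_k$ followed by a *window*, in which the machine may process jobs of class $k$, one at a time. The models differ as follows.

- *Setup class:* no job is interrupted.
- *Preemptive class:* jobs may be interrupted and moved, but no job is processed on two machines at once.
- *Splittable:* each class is a single job $j$, with setup time $s_j$, and there is no further restriction.
- *Preemptive:* each class is a single job, and its blocks must not overlap in time.

In the two preemptive models we may assume $m\le n$.

The *load* of a family of intervals is the largest number of them that share an interval of positive length. By greedy coloring, the family fits on $m$ machines if and only if its load is at most $m$.

**Dual Approximation.** Let $B$ be the maximum of the average load $(\sum_k s_k+\sum_jp_j)/m$ and $\max_j(s_{k_j}+p_j)$. In the splittable model, use $\max_j s_j$ as the second term. Then $B\le\mathrm{OPT}\le3B$. For the upper bound, line up the classes and fill each machine to the average load. Finish the current job (or cut it, in the splittable model) and repeat the setup on the next machine.

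Following Hochbaum and Shmoys [9], it suffices to treat $O(1/\varepsilon)$ guesses $T$ of the makespan. We assume that $L=1/\varepsilon\ge32$ is a power of two and scale the instance so that $T=L$. Put
$$\bar L=L+26\le 2L.$$
Our task is to find a schedule of length at most $\bar L$, or to report correctly that none of length $L$ exists. The unit intervals with integer endpoints in $[0,\bar L]$ are the *layers*. A *grid interval* is a nonempty union of consecutive layers.

**Rounding.** For a power of two $K$ and $x>0$, let $\lceil x\rceil_K$ be $x$ rounded up to a multiple of $2^{\lfloor\log x\rfloor}/K$. This operation is monotone, and $x\le\lceil x\rceil_K\le(1+1/K)x$. We call its values *$K$-numbers*. Each range $[2^e,2^{e+1})$ contains $K$ of them. Every $L$-number is a $4L$-number, and so is every positive integer up to $2L$.

**Discrepancy and $n$-fold Integer Programs.** We use two known results.

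**Theorem 4** (Beck and Fiala [1]). *For real vectors $u_1,\dots,u_q$ with $\|u_i\|_1\le t$ there are signs such that $\|\sum_i\pm u_i\|_\infty\le2t$.*

An $n$-fold program has variables $x^{(1)},\dots,x^{(N)}\in\mathbb Z^t$, called bricks, with individual finite bounds. It has $r$ global constraints $\sum_kA_1x^{(k)}=b^{(0)}$, and $s$ local constraints $A_2x^{(k)}=b^{(k)}$ for each $k$.

**Theorem 5** (Eisenbrand, Hunkenschröder and Klein [7]). *If the entries of $A_1$ and $A_2$ are integers of absolute value at most $\Delta$, the program can be solved in time $(rs\Delta)^{O(r^2s+rs^2)}$ times a polynomial in $N$, $t$ and the encoding length.*

## 3 Buffered Plans

In this section we prove the structural result behind all three algorithms. To treat the models together, we declare every job either *serial* or *fluid*. Only fluid jobs may be processed in parallel.

**Plans.** Let $G$ be a set of jobs of one class. Consider a finite family of closed intervals, called windows, and let $f(t)$ be the number of windows containing $t$. The family *hosts* $G$ if
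$$p(G)\le\int f \tag{1}$$
and
$$p(A)\le\int\min(f,|A|)\qquad\text{for every set $A$ of serial jobs in $G$.} \tag{2}$$

A *$(T,\lambda)$-plan* partitions the jobs into nonempty *groups*, each inside one class, and gives every group a family of windows that hosts it. Windows of length zero are allowed. A group is *plain* if it has one window and *divided* otherwise. The block of a window $[a,b]$ of class $k$ is
$$[a-s_k,\,b]\ \text{ in a plain group},\qquad[a-s_k-\lambda,\,b]\ \text{ in a divided group}.$$
We require that the blocks lie in $[0,T]$ and have load at most $m$.

A schedule of length $T$ that never processes a serial job in parallel is a $(T,0)$-plan with the classes as groups. A $(T,\lambda)$-plan is *extremal* if it has the fewest windows among all $(T,\lambda)$-plans and, subject to this, the most groups.

**Lemma 6.** *An extremal plan has the following properties.*

*(a) All windows have positive length.*

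*(b) The groups remain hosted under every sufficiently small change of the window endpoints that preserves the total window length of each group.*

*(c) Assign the blocks to machines without overlaps, and view each block as an edge between its group and its machine. The resulting multigraph is a forest.*

*Proof.* A window of length zero could be deleted, which gives (a). Moreover, no window ends where another window of the same group begins. Otherwise we could join the two without changing $\int f$, the integrals in (2), or increasing the load.

For (b), fix a group $G$. We claim that if (2) is tight for a nonempty set $A$, then $|A|\ge\max f$.

Suppose that $h=|A|<\max f$. Replace the windows of $G$ by the connected components of the level sets $\{f\ge i\}$, $i\ge1$. Since no window ends where another begins, both the old and the new windows begin exactly at the upward jumps of $f$, with the jump as multiplicity. Hence the number of windows and the load are unchanged.

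The components with $i\le h$ have the function $\min(f,h)$ and host $A$. The others have the function $f-\min(f,h)$ and host $G\setminus A$. To see this, subtract the equation $p(A)=\int\min(f,h)$ from (1), and from (2) applied to the supersets of $A$. So we can split $G$ into two groups or, if $A=G$, delete the upper windows. No block becomes longer. This contradicts extremality and proves the claim.

Now make a small change as in (b). Closed windows without a common point still have none, so $\max f$ does not grow. Inequality (1) is unaffected, and the strict inequalities in (2) survive by continuity. By the claim, a tight inequality has right-hand side $\int f$ both before and after the change. This proves (b).

For (c), suppose there is a cycle, possibly of length two. Alternately lengthen and shorten the windows on it by $\theta\ge0$. Each machine on the cycle has one growing and one shrinking block. We translate the blocks between these two, so that the order and the idle times on the machine are preserved. Each group keeps its total window length.

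The set of $\theta$ for which the result is a $(T,\lambda)$-plan is compact and contains $0$. Let $\theta^*$ be its maximum. The plan at $\theta^*$ has the same numbers of windows and groups, so it is extremal. By (a) and (b), $\theta$ can be increased further, a contradiction. ∎

**Lemma 7** (Buffer lemma). *If there is a $(T,0)$-plan, then there is a $(T+2\beta,\beta)$-plan for every $\beta\ge0$.*

*Proof.* Let $N$ be the number of windows of the given plan. Consider the set of $\lambda\in[0,\beta]$ for which a $(T+2\lambda,\lambda)$-plan with at most $N$ windows exists. There are finitely many choices for the groups and their numbers of windows. For each choice, the conditions on $\lambda$ and the endpoints define a compact set. So there is a largest such $\lambda$. Suppose that $\lambda<\beta$.

Take an extremal $(T+2\lambda,\lambda)$-plan, assign its blocks to machines, and root each tree of the forest at a machine. Every group has one *parent block*, and its other blocks are *child blocks*. A machine carries at most one child block, namely the edge to its own parent.

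For a small $\delta>0$, modify every divided group as follows.

1. Increase the buffer of each of its blocks from $\lambda$ to $\lambda+\delta$.
2. Shorten the window of its parent block by $\delta$.
3. Lengthen the window of one child block by $\delta$.

Parent blocks keep their length, and child blocks grow by at most $2\delta$. On each machine, postpone everything after the child block by the amount of its growth. The blocks now fit in $[0,T+2\lambda+2\delta]$.

Each group keeps its total window length, and the endpoints move by $O(\delta)$. By Lemma 6(a) and (b), we obtain a $(T+2(\lambda+\delta),\lambda+\delta)$-plan with at most $N$ windows. This contradicts the choice of $\lambda$. ∎

**Aligned Plans.** We now spend the buffers on aligning the plan with the layers. Call a class *light* if it is a single job and its setup and processing time sum to at most $1$. Let $V$ be the sum of these sizes over all light classes. We represent them by $\lceil V\rceil$ *placeholders* of size $1$.

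An *aligned plan* partitions the other jobs into groups, each inside one class and each declared *timed* or a *batch*. It also contains a family of grid intervals of load at most $m$. Each interval is a block or a *container*, and the following conditions hold.

- A block belongs to a timed group, say of class $k$. It consists of $\lceil s_k\rceil$ layers followed by a window of positive length. The windows of a timed group host it.
- A batch $G$ of class $k$ has size $s_k+p(G)$. Every batch and every placeholder is assigned to a container, and a container $I$ receives total size at most $|I|-3$.

**Lemma 8.** *If there is an $(L+4,0)$-plan, then there is an aligned plan.*

*Proof.* By Lemma 7 there is an $(L+20,8)$-plan, and we take an extremal one. If a light class is divided, we make it plain by putting it entirely inside one of its blocks, which has length at least $8$. Assign the blocks to machines.

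On one machine, let $[x_1,y_1],\dots,[x_q,y_q]$ be the blocks of divided groups, in order. Put $y_0=0$ and $x_{q+1}=L+20$. If the $i$-th block has class $k$, its window is $[a_i,y_i]$ with $a_i=x_i+s_k+8$.

Enlarge this window to $[\lfloor a_i\rfloor,\lceil y_i\rceil]$ and put $\lceil s_k\rceil$ layers in front of it. Enlarging windows preserves (1) and (2), and the new block begins after $x_i+6$. The divided groups become the timed groups.

For $0\le i\le q$, open a container of length $\lceil x_{i+1}-y_i\rceil+4$ at time $\lceil y_i\rceil$. It ends before $x_{i+1}+6$. Thus the new intervals do not overlap, and they end by $\bar L$.

The container receives the plain groups that lay in $[y_i,x_{i+1}]$. If the light ones among them have total size $v$, replace them by $\lceil v\rceil$ placeholders. This leaves at least three layers unused. At least $\lceil V\rceil$ placeholders are created in total, and we discard the surplus. ∎

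Placeholders are easy to undo if each container has one unused layer. A container with $q$ placeholders takes light classes until their total size reaches $q$ or none remain. It exceeds $q$ by at most $1$, and all light classes are placed.

## 4 EPTAS Results

Each algorithm rounds the instance, writes down an integer system that is solvable whenever an aligned plan exists, and turns a solution into a schedule. The buffer lemma is used only in the analysis.

### 4.1 Preemptive Model

We prove a statement that also covers splittable instances with bounded processing times.

**Proposition 9.** *Consider an instance of the preemptive or splittable model with $s_j\le L$ and $p_j\le2L^2$ for all $j$. In time $2^{O(L\log L)}(n+m)$ one can find a schedule of length at most $\bar L$, or report correctly that none of length $L+2$ exists.*

**Simplification of the Instance.** Jobs are serial in the preemptive model and fluid in the splittable model. For each job that is not light, put
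$$h_j=\lceil s_j+p_j\rceil_L\in(1,4L^2],\qquad\bar s_j=\lceil s_j\rceil.$$
In the *rounded instance*, this job has setup time $s_j$ and processing time $h_j-s_j$.

Stretch a schedule of length $L+2$ by the factor $1+\varepsilon$, and count everything after the first $s_j$ time units of a block as its window. Job $j$ then has total window length at least $(1+\varepsilon)p_j+\varepsilon s_j\ge h_j-s_j$. So the rounded instance has an $(L+4,0)$-plan, and by Lemma 8 an aligned plan.

A *pattern* for a pair $(h,\sigma)$ is a family of $d$ grid intervals, $1\le d\le\lceil h\rceil$, such that

- each interval is longer than $\sigma$;
- their total length is at least $h+(d-1)\sigma$;
- in the preemptive model, they do not overlap.

A pattern for $(h,\sigma)$ is also one for $(h,\sigma')$ whenever $\sigma'\le\sigma$. Job $j$ can be scheduled in any pattern for $(h_j,\bar s_j)$, because the time left after its $d$ setups is at least $h_j+(d-1)\bar s_j-ds_j\ge p_j$.

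The contents of containers will be described by binary trees.

**Lemma 10.** *Let $X$ be a nonempty multiset of $L$-numbers, each at least $1$, with sum $\Sigma X$. There is a binary tree labeled with $4L$-numbers whose leaf labels are $X$, whose root label is $\lceil\Sigma X\rceil_{4L}$, and in which every inner label is at least the sum of its two children.*

*Proof.* We use induction on $|X|$. The case $|X|=1$ is trivial.

Suppose that some range $[2^e,2^{e+1})$ contains three elements. Two of them, $x$ and $y$, sum to an even multiple of $2^e/L$, so $x+y$ is an $L$-number. Apply induction with $x+y$ in their place, and attach $x$ and $y$ to that leaf.

Otherwise, let $x\in[2^e,2^{e+1})$ be the largest element, and let $R$ be the sum of the others. Then
$$R<2^{e+1}+2(2^e+2^{e-1}+\cdots)<2^{e+3}.$$
Hence $g=2^{\lfloor\log R\rfloor}/(4L)$ divides $2^e/L$, and therefore divides $x$. It also divides $\lceil x+R\rceil_{4L}$. So $\lceil x+R\rceil_{4L}-x$ is a multiple of $g$ that is at least $R$, which gives
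$$x+\lceil R\rceil_{4L}\le\lceil x+R\rceil_{4L}.$$
Take $x$ and the tree for the other elements as the children of the root. ∎

**Utilization of the Aligned Plan.** Let $H$ be the set of $4L$-numbers in $[1,4L^2]$, so $|H|=O(L\log L)$. We use vectors with one coordinate for each layer and one for each size in $H$. Write $e_h$ for the unit vector of size $h$, and $\chi_I$ for the indicator vector of the layers in a grid interval $I$. Positive entries are demands and negative entries are supplies.

Each of the following *objects* has to choose one of its *options*.

| Object | Options |
|---|---|
| each job $j$ that is not light | $e_{h_j}$; or $\sum_i\chi_{I_i}$ for a pattern $(I_i)$ for $(h_j,\bar s_j)$ |
| each placeholder | $e_1$ |
| each machine | $-\chi_{[0,\bar L]}$ |
| each of $2m\bar L$ auxiliary objects | $0$; an idle layer $\chi_\ell$; a container $\chi_I-e_h$ with $h\le\lvert I\rvert-1$; or a subdivision $e_h-e_{h'}-e_{h''}$ with $h'+h''\le h$ |

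A *solution* is a choice of options with sum zero.

**Lemma 11.** *If there is a schedule of length $L+2$, then there is a solution. Every solution yields a schedule of length at most $\bar L$.*

*Proof.* Take an aligned plan of the rounded instance, and consider a timed job $j$. In the preemptive model, repeatedly replace two overlapping blocks of $j$ by their union. The window of the union contains both old windows, so (2) is preserved.

In either model, the $d$ blocks of $j$ now have total length at least
$$h_j-s_j+d\bar s_j\ge h_j+(d-1)\bar s_j.$$
If $d>\lceil h_j\rceil$, keep any $\lceil h_j\rceil$ of them. They still suffice, as each has length at least $\bar s_j+1$. This gives a pattern for $j$.

All other jobs choose $e_{h_j}$. For each nonempty container $I$, apply Lemma 10 to its contents. The root label is at most $|I|-1$, which is itself a $4L$-number. We use one auxiliary object for the container and one for each inner node. This is one per packed item, hence at most $m\bar L$ in total. At most $m\bar L$ further auxiliary objects fill the idle layers, and the rest choose $0$. The sum is zero.

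Conversely, take a solution. The patterns and containers have load at most $m$, so we can assign them to machines. For every size $h$, match the demands for $h$ with the supplies of $h$.

A subdivision supplies sizes smaller than the one it demands. So the matching forms trees that are rooted at containers and whose leaves are jobs and placeholders. The leaves below a container $I$ have total size at most $|I|-1$. Schedule them in $I$, and use the spare layer to undo the placeholders. ∎

There are about $L^2\log L$ job types, so a constraint for each type would be too expensive. The next lemma avoids such constraints by fixing in advance how the objects are halved.

**Lemma 12.** *A solution can be found, if one exists, in time $2^{O(L\log L)}(n+m)$.*

*Proof.* List the placeholders, then the jobs in lexicographic order of $(h_j,\bar s_j)$, then the machines, and then the auxiliary objects. Number them $0,\dots,N-1$, where $N=O(n+mL)$.

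For $0\le i\le\lceil\log N\rceil$ and $0\le a<2^i$, let $S(i,a)$ be the set of objects whose number is congruent to $a$ modulo $2^i$. These sets form a binary tree, in which $S(i,a)$ has the children $S(i+1,a)$ and $S(i+1,a+2^i)$.

The layer part of any option has $\ell_1$-norm at most $\Delta=8L^3$. Put $\tau=|H|(L+1)+2$. Let $Q$ be the set of integer vectors whose size coordinates are at most $19$ and whose layer coordinates are at most $(16+\tau)\Delta$ in absolute value. Then
$$|Q|\le39^{|H|}\,L^{O(\bar L)}=2^{O(L\log L)}.$$

*Claim. If there is a solution, then there is one whose sum over every $S(i,a)$ lies in $Q$.*

Suppose that $h_j=h_{j'}$, that $j$ precedes $j'$, and that $j$ chooses $e_{h_j}$ while $j'$ chooses a pattern. Since $\bar s_j\le\bar s_{j'}$, the two jobs can exchange their options. We may therefore assume that, for each $h$, the jobs and placeholders choosing $e_h$ are consecutive in the list.

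Let $U$ be the set of all jobs and placeholders that choose a vector $e_h$. Consecutive numbers are evenly spread over the residue classes. So in each size coordinate, the sum over $U\cap S(i,a)$ differs by less than $1$ from $2^{-i}$ times the sum over $U$. In the layer coordinates both sums are zero.

The remaining objects form a set $W$. It consists of at most $\tau$ runs of consecutive objects with identical option sets: one run for each pair $(h_j,\bar s_j)$, one for the machines, and one for the auxiliary objects. Only the last run has nonzero size coordinates in its chosen options.

We permute the options within the runs, working from the root downwards. At a node $S$, pair up successive members of $S$ in each run. This leaves at most one object per run unpaired. Each pair has one member in each child of $S$. Exchanging the two options of a pair does not affect the sums at the depth of $S$ or above.

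Divide the layer coordinates by $\Delta$. The difference of the two options of a pair then has $\ell_1$-norm at most $8$. By Theorem 4, we can make exchanges so that the contributions of the pairs to the two children differ by at most $16$ in each scaled coordinate.

Including the unpaired objects, the $W$-sums of the two children differ by at most $D$ in each coordinate, where $D=18$ for sizes and $D=(16+\tau)\Delta$ for layers. Each child is thus within $D/2$ of half its parent. By induction, the sum over $W\cap S(i,a)$ is within $D$ of $2^{-i}$ times the sum over $W$. The sums over $U$ and $W$ add up to zero, and the claim follows.

The algorithm computes a set $F(S)\subseteq Q$ for every node. At a leaf, $F(S)$ consists of the options of its object that lie in $Q$, or is $\{0\}$ if the leaf is empty. At a node with children $S_0,S_1$, put
$$F(S)=(F(S_0)+F(S_1))\cap Q.$$
Every vector in $F(S)$ is a sum of options for $S$. By the claim, the root set contains $0$ exactly when a solution exists, and we recover one by backtracking. There are $O(N)$ nodes, each costing $2^{O(L\log L)}$.

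It remains to list the options of a job. Pattern vectors have entries at most $4L^2$, so there are $2^{O(L\log L)}$ candidates. For each $\sigma$ and $d=1,2,\dots,4L^2$, tabulate the vectors that are sums of $d$ vectors $\chi_I$ with $|I|>\sigma$, together with one such representation. The total length of the intervals is the $\ell_1$-norm of the vector. They are non-overlapping exactly when it is a $0/1$ vector. ∎

**Result.** The procedure is as follows.

**Algorithm 1.**

1. Replace the light jobs by placeholders, and compute $(h_j,\bar s_j)$ for the other jobs.
2. Search for a solution using Lemma 12. If there is none, reject.
3. Build the schedule as in Lemma 11.

Sorting the objects, matching the sizes and coloring the intervals can all be done with buckets in time $(n+m)L^{O(1)}$. This proves Proposition 9.

In the preemptive model we have $m\le n$, and we reject at once if $s_j+p_j>L$ for some job. The first part of Theorem 1 follows.

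### 4.2 Splittable Model

Here both $m$ and the processing times may be huge. Two steps reduce the problem to Proposition 9.

**Simplification of the Instance.** Reject if some $s_j\ge L$. Otherwise put
$$q_j=\max\{0,\lceil p_j/(L-s_j)\rceil-n\}.$$

**Lemma 13.** *If there is a schedule of length $L$, then there is one in which each job $j$ has $q_j$ machines to itself and is processed for $L-s_j$ time units on each of them.*

*Proof.* Take an extremal $(L,0)$-plan with all jobs fluid. It is a schedule. By Lemma 6(c), job $j$ has at most one block per machine, and it shares at most one machine with each other job. So at most $(n-1)(L-s_j)$ of its processing happens on shared machines. Concentrate the rest so that all but one of its used private machines are full. At least $\lfloor p_j/(L-s_j)\rfloor-(n-1)$ machines are then full. ∎

We set these machines aside, recording only their numbers, and reduce $p_j$ and $m$ accordingly. We reject if there are too few machines. Every remaining job fits on $n$ machines. If at least $n^2$ machines remain, we are done. So assume $m<n^2$, and reject if $\sum_jp_j>mL$.

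Next, replace each job with $p_j>2L^2$ by $q=\lfloor p_j/L^2\rfloor$ jobs with setup time $s_j$ and processing time $p_j/q\in[L^2,2L^2]$. There are at most $n+m$ jobs afterwards.

**Lemma 14.** *If the instance before this replacement has a schedule of length $L$, then the new instance has one of length $L+2$. Every schedule for the new instance is one for the old instance.*

*Proof.* The second statement is immediate. For the first, line up the pieces of $j$. Give each of the first $q-1$ new jobs a maximal run of pieces with total processing time at most $p_j/q$, and give the rest to the last new job. A piece has processing time at most $L$, so every new job receives at least $p_j/q-L\ge(1-\varepsilon)p_j/q$. Stretch the schedule by $1/(1-\varepsilon)$. Its length becomes at most $L+2$. ∎

**Result.** Proposition 9 now applies with $O(n+\min\{m,n^2\})$ jobs and machines, where $n$ and $m$ refer to the original instance. This completes the proof of Theorem 1.

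### 4.3 Preemptive Class Model

Classes can have too many different shapes for Lemma 12. We therefore describe aligned plans by an $n$-fold program with one brick per class.

**Simplification of the Instance.** Reject if $s_{k_j}+p_j>L$ for some job. Call a job *big* if $p_j>1$ and *small* otherwise. Let $\phi_k$ be the total processing time of the small jobs of class $k$. We make three changes.

1. If $\phi_k\le\varepsilon$ and class $k$ has a big job, append the small jobs to that job and set $\phi_k=0$.
2. In every class with $\phi_k>0$, replace the small jobs by one fluid job of size $\phi_k$.
3. Round the big jobs up to $L$-numbers, and declare them serial.

Each big job grows by a factor of at most $(1+\varepsilon)^2$. Stretching a schedule of length $L$ by this factor gives an $(L+4,0)$-plan for the new instance, and hence an aligned plan.

Every batch has size greater than $\varepsilon$. This is clear if it contains a big job. Otherwise it consists of the fluid job of a class that is not light. If that class has a big job, then $\phi_k>\varepsilon$. If it has none, then $s_k+\phi_k>1$.

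**Utilization of the Aligned Plan.** Let $H'$ be the set of $L$-numbers in $[\varepsilon,2L]$, and let $P=H'\cap(1,2L]$. The sizes of the big jobs lie in $P$ and are multiples of $\varepsilon$. Let $n_{k,p}$ be the number of big jobs of size $p$ in class $k$, and put $N_k=\lceil L\phi_k\rceil$. For a vector $C$ of multiplicities of sizes, let $\Lambda(C)$ be its total size.

All variables are nonnegative integers. The variable $x_{I,C}$ counts the containers on the grid interval $I$ that are divided into slots according to $C\in\mathbb Z_{\ge0}^{H'}$, where $\Lambda(C)\le|I|-1$. Each class $k$ that is not light has the following variables.

- $y^{(k)}_{h,D,F}$ counts the batches that use a slot of size $h\in H'$, contain the big jobs $D\in\mathbb Z_{\ge0}^P$, and contain $F$ units of fluid. Here $\Lambda(D)\le h$ and $0\le F\le2L^2$. The variable is fixed to zero unless $F=0$ and $s_k+\Lambda(D)\le h$, or $F=N_k$ and $s_k+\Lambda(D)+\phi_k\le h$.
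- $u^{(k)}_{B,W}$ counts the blocks on the grid interval $B$ whose window is the grid interval $W$, a final part of $B$. It is fixed to zero unless $|B|-|W|\ge s_k$.
- $v^{(k)}_\alpha$ counts the big jobs that are processed for $\varepsilon\alpha_\ell$ time units in each layer $\ell$. Here $\alpha\in\{0,\dots,L\}^{\bar L}$ and $\varepsilon\|\alpha\|_1\in P$.
- $z^{(k)}_\ell$ is the amount of fluid processed in windows in layer $\ell$, in units of $\varepsilon$.

The constraints, for all layers $\ell$, sizes $h\in H'$ and $p\in P$, and classes $k$, are
$$\sum_{I\supseteq\ell}\sum_Cx_{I,C}+\sum_k\sum_{B\supseteq\ell}\sum_Wu^{(k)}_{B,W}\le m, \tag{3}$$
$$\sum_{I,C}C_hx_{I,C}-\sum_k\sum_{D,F}y^{(k)}_{h,D,F}\ge\begin{cases}\lceil V\rceil&\text{if }h=1,\\0&\text{otherwise,}\end{cases} \tag{4}$$
$$\sum_{h,D,F}D_p\,y^{(k)}_{h,D,F}+\sum_{\|\alpha\|_1=Lp}v^{(k)}_\alpha=n_{k,p}, \tag{5}$$
$$\sum_\alpha\alpha_\ell\,v^{(k)}_\alpha+z^{(k)}_\ell\le L\sum_B\sum_{W\supseteq\ell}u^{(k)}_{B,W}, \tag{6}$$
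$$\sum_{h,D,F}F\,y^{(k)}_{h,D,F}+\sum_\ell z^{(k)}_\ell=N_k. \tag{7}$$

**Lemma 15.** *If there is a schedule of length $L$, then (3)–(7) has a solution. Every solution yields a schedule of length at most $\bar L$.*

*Proof.* Take an aligned plan and round the batch sizes up to $L$-numbers. This adds at most $\varepsilon\cdot2L=2$ to the content of a container. The containers, batches and blocks therefore define $x$, $y$ and $u$ satisfying (3) and (4).

Consider a timed group $G$ with serial jobs $G_s$ and with $f_\ell$ windows covering layer $\ell$. Build a network with the following arcs:

- from the source to each $j\in G_s$, with capacity $Lp_j$;
- from each such job to each layer, with capacity $L$;
- from each layer $\ell$ to the sink, with capacity $Lf_\ell$.

A cut with the jobs $A$ on the source side has capacity at least
$$Lp(G_s\setminus A)+L\sum_\ell\min(f_\ell,|A|),$$
which is at least $Lp(G_s)$ by (2). All capacities are integers, so an integral flow saturates the source arcs. It gives a vector $\alpha$ for every job of $G_s$.

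If $G$ contains the fluid job, then by (1) the unused capacity of the sink arcs is at least $L\phi_k$. Being an integer, it is at least $N_k$, and we choose $z^{(k)}$ within it. Summing over the groups gives (5)–(7).

Conversely, take a solution. By (3), the containers and blocks fit on $m$ machines. By (4), all batches and placeholders have slots. By (5), each big job is assigned either to a batch or to a vector $\alpha$.

By (7), either the small jobs of class $k$ all fit into one of its batches, or the amounts $\varepsilon z^{(k)}_\ell$ sum to at least $\phi_k$. In the second case, distribute the small jobs over these amounts arbitrarily.

In each layer, every job now has at most one unit of work. For a small job this holds because its whole size is at most $1$. By (6), the total work of class $k$ in the layer is at most the number of its windows there. McNaughton's wrap-around rule [16] schedules this work in those windows without processing a job in parallel. No additional setups are needed, since all these jobs belong to one class.

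Finally, schedule the batches in their slots, undo the placeholders, and restore the original jobs. ∎

**Result.** The procedure is as follows.

**Algorithm 2.**

1. Simplify the instance, and replace the light classes by placeholders.
2. Solve (3)–(7). If there is no solution, reject.
3. Build the schedule as in Lemma 15.

To obtain an $n$-fold program, add slack variables and give every brick its own copy of the variables $x$, as in [13]. If all classes are light, use one empty class. Constraints (3) and (4) are global, and (5)–(7) are local. The class data occur only in the right-hand sides and the variable bounds.

We have $r,s=O(L\log L)$, $\Delta\le2L^2$ and $t=2^{O(L\log^2L)}$, and all variables can be bounded by $mL^{O(1)}$. Theorem 5 gives the running time $2^{O(L^3\log^4L)}\operatorname{poly}(|I|)$, which proves Theorem 2.

## 5 Limits on the Running Time

We now show that a single non-preemptive class can encode a column of an integer program with exponentially large entries.

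**Lemma 16.** *Let $A\in\{0,\dots,\Delta\}^{r\times N}$, $b\in\mathbb Z^r$ and $w\in\{0,\dots,N\}$. In time $\operatorname{poly}(N,r,\Delta)$, the question whether $Ax=b$ has a $0/1$ solution with exactly $w$ ones can be reduced to the question whether an instance of the setup class model with integer data has a schedule of length $T=O(r+\log\Delta)$.*

*Proof.* Let $q\ge0$ be the smallest even integer with $M=2^q\ge\Delta$. Put $t=q+2r$, $M_{-1}=1$, and $M_i=2^{\min(i,q)}$ for $0\le i\le t$. Let $\kappa_i=M_{i+1}/M_i$. Row $\rho$ is associated with the even index $i_\rho=q+2\rho$.

*Classes.* Column $j$ becomes a class with setup time $64t$. It contains

- $M_i$ *links* of index $i$ and processing time $16t+i$, for each $0\le i\le t$;
- $A_{\rho j}$ *markers* of index $i_\rho$ and processing time $20t+i_\rho$, for each row $\rho$.

*Templates.* For $-1\le i\le t$, the template of type $i$ consists of one link of index $i$ (absent if $i=-1$) and $\kappa_i$ links of index $i+1$ (absent if $i=t$). The types $i_\rho$ and $i_\rho-1$ also have a *marked* version, which in addition contains one marker of index $i_\rho$. A template has at most three jobs and total size at most $55t$.

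We take $M_iw$ templates of each even type $i$, and $M_i(N-w)$ templates of each odd type $i$. We mark $b_\rho$ of those of type $i_\rho$, and $\sum_jA_{\rho j}-b_\rho$ of those of type $i_\rho-1$. If one of these numbers is negative or exceeds the number available, then there is no solution with $w$ ones, and we answer no.

Together, the templates contain exactly $NM_i$ links of index $i$ and $\sum_jA_{\rho j}$ markers of index $i_\rho$. As a multiset of sizes, this is the union of the $N$ column classes.

Put $T=256t$. For each template, create one machine and one *blocker*. A blocker is a job in a class of its own, with setup time $1$. Its processing time is chosen so that the blocker with its setup, one setup of length $64t$, and the template sum to exactly $T$.

*From a solution to a schedule.* Let $x$ be a solution with $w$ ones. If $x_j=1$, divide the links of class $j$ into $M_i$ templates of each even type $i$. If $x_j=0$, do the same with the odd types. Since $A_{\rho j}\le M$, the markers can be added to distinct templates of type $i_\rho$ or $i_\rho-1$, respectively. This produces exactly the prescribed templates, and hence a schedule of length $T$.

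*From a schedule to a solution.* Each blocker with its setup takes more than $T/2$, so every machine has exactly one. The remaining time is at most $119t$, which leaves room for only one setup of length $64t$.

The other jobs on a machine therefore come from one class, and their total size is at most that of the blocker's template. The totals over all machines agree, so equality holds on every machine.

In particular, there are at most three such jobs on a machine. Their total size equals
$$16t\cdot(\text{number of jobs})+4t\cdot(\text{number of markers})+(\text{sum of indices}).$$
The last term is less than $4t$, and the last two terms sum to less than $16t$. So all three quantities agree with those of the template.

The indices in a template differ by at most one. Among all multisets of integers with the same cardinality and sum, they are therefore the unique minimizer of the sum of squares. The sum of all squared indices is the same for the jobs and for the templates. Hence every machine has exactly the indices of its template. Only one even value occurs among these, so the index of a marker is determined too. Every machine thus holds exactly its template.

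Let $z_i$ be the number of machines of type $i$ used by class $j$. Counting its links gives
$$\kappa_iz_i+z_{i+1}=M_{i+1}\qquad(-1\le i<t).$$
The first equation shows that $x_j:=z_0\in\{0,1\}$. By induction, $z_i=M_ix_j$ for even $i$ and $z_i=M_i(1-x_j)$ for odd $i$.

So the markers of class $j$ for row $\rho$ all lie on machines of type $i_\rho$ if $x_j=1$, and none of them do if $x_j=0$. Counting the marked machines of type $i_\rho$ gives $\sum_jA_{\rho j}x_j=b_\rho$. Counting the machines of type $0$ gives $\sum_jx_j=w$. ∎

*Proof of Theorem 3.* We may assume $\gamma\le1$. Take a 3-SAT formula with $S$ variables plus clauses. Introduce a $0/1$ unknown for each literal, with the equation $x+\bar x=1$ for each variable. For each clause, require that its literals and two new $0/1$ unknowns sum to $3$. These $S$ equations are solvable exactly when the formula is satisfiable, and no left-hand side can exceed $5$.

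Let $g=\lceil\sqrt S\rceil$. Combine up to $g$ equations at a time, using the multipliers $1,8,\dots,8^{g-1}$. No carries occur, so the new system is equivalent. It has $r\le g$ rows, $O(S)$ columns, and entries $2^{O(g)}$.

Apply Lemma 16 for every $w$. The resulting instances have size $2^{O(\sqrt S)}$ and $T=O(\sqrt S)$. Makespans are integers, so an EPTAS with $\varepsilon=1/(2T)$ decides each instance. A running time as in the theorem would solve 3-SAT in time $2^{O(S^{1-\gamma/2})}$, contradicting SH. ∎

## 6 Conclusion

With job-dependent setups and splitting, the dependence on $\varepsilon$ now matches the best one known for $P\|C_{\max}$, and its power of $1/\varepsilon$ is optimal under SH. The preemptive class model has an EPTAS. Under SH, the setup class model is strictly harder than the two models with job-dependent setups.

The optimal power of $1/\varepsilon$ remains open for both class models. It lies between $2$ and $3$ without preemption and between $1$ and $3$ with preemption. By Lemma 16, any power below $3$ for the setup class model would beat the bound $2^{O(r^3)}$ that Eisenbrand and Weismantel [8] give for $0/1$ programs with $r$ rows and entries up to $2^r$. Chen, Mao and Zhang [5] have recently announced a much better dependence on the entries for bounded integer programs. It would be interesting to know whether their methods extend to the $n$-fold programs needed here.
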